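\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Pairwise efficiency and strategy-proofness imply Pareto efficiency in object allocation with money}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider object allocation problems with monetary transfers. We show that a \textsl{strategy-proof} rule that leaves no gains from trade between two agents leaves no gains from trade at all. This holds at every profile when there are $n$ agents and $n$ distinct objects. With arbitrary capacities it holds for \textsl{non-wasteful} rules at every profile without ties. Lotteries are allowed, and neither \textsl{monotonicity} nor \textsl{non-bossiness} is needed. If a deterministic rule for $n$ distinct objects tolerates swaps worth up to $\varepsilon$, each agent's object is within $(n-1)\varepsilon$ of optimal at competitive prices, and this bound is sharp. Related results cover income effects and combinatorial auctions. Up to ties, \textsl{pairwise efficiency} can therefore replace \textsl{Pareto efficiency} in the characterizations of Groves rules \citep{holmstrom1979}, the minimum price Walrasian rule \citep{morimoto2015}, and the Vickrey auction.
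\end{abstract}

\section{Introduction}\label{sec:intro}

We study object allocation problems in which each agent receives one object and makes a payment. Objects have capacities, and agents' preferences are private information. Examples are the sale of licenses, the assignment of rooms and rents, and the assignment of tasks with compensation.\medskip

The central characterizations for these problems rest on \textsl{Pareto efficiency}. Together with \textsl{strategy-proofness}, it singles out the Groves rules when preferences are quasi-linear \citep{green1977,holmstrom1979}. With two further conditions on payments, it singles out the minimum price Walrasian rule when there are income effects \citep{morimoto2015}. \textsl{Pareto efficiency} excludes improvements by coalitions of every size. \textsl{Pairwise efficiency} only requires that no two agents can gain by exchanging their objects with a side payment. It describes the allocations that survive bilateral resale.\medskip

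For divisible goods, \citet{feldman1973} shows that a commonly valued money makes the two notions coincide. This is false for indivisible objects. Suppose that three agents sit in a circle, and that each values her own object at $0$, her right neighbor's at $1$, and her left neighbor's at $-2$. Every swap destroys value, although rotating the objects creates value.\medskip

In markets without money, incentive properties can close the gap. \citet{ekici2024} and \citet{ekicisethuraman2024} characterize the Top Trading Cycles rule by \textsl{pairwise efficiency}, \textsl{strategy-proofness}, and \textsl{individual rationality}. \citet{demeulemeester2025} show that every \textsl{monotonic}, \textsl{pairwise efficient}, and \textsl{non-wasteful} rule is \textsl{Pareto efficient}, and they extend this to lotteries. For deterministic rules their \textsl{monotonicity} is equivalent to \textsl{group strategy-proofness}, and they ask whether individual incentive constraints would suffice. The distinction matters even more with money, because the Vickrey auction itself is not \textsl{group strategy-proof}.\medskip

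Our main contribution is to show that individual incentive constraints suffice when transfers are available. We do not address the question for markets without money. We obtain four results.
\begin{itemize}
\item With quasi-linear preferences, a \textsl{strategy-proof} lottery rule that is \textsl{ex-post pairwise efficient} and \textsl{ex-post non-wasteful} selects the efficient matching whenever that matching is unique. With $n$ agents and $n$ distinct objects, it is efficient at every profile (Theorem~\ref{th:main}).
\item In the latter market, suppose that a \textsl{strategy-proof} deterministic rule leaves no swap worth more than $\varepsilon$. Then each agent is within $(n-1)\varepsilon$ of her best object at every competitive price vector. The factor $n-1$ is best possible (Theorem~\ref{th:robust}).
\item With arbitrary income effects, the axioms of \citet{morimoto2015} still force the minimum price Walrasian allocation at almost every profile when \textsl{Pareto efficiency} is weakened to \textsl{pairwise efficiency} and \textsl{non-wastefulness} (Theorem~\ref{th:income}).
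\item In combinatorial auctions, a \textsl{strategy-proof} rule that allocates all objects and never misallocates one between two \emph{additive} bidders maximizes total value at every profile without ties (Theorem~\ref{th:bundles}). No efficiency requirement is imposed on the other bidders.
\end{itemize}
An example shows that the exceptions for ties in Theorems~\ref{th:main}(a) and~\ref{th:income} cannot be removed.\medskip

The main obstacle is that an agent's report may change everybody else's objects without changing her own. We therefore use inductions in which the agents are split into two groups. Agents in the first group report their true preferences, and their objects are determined by \textsl{strategy-proofness}. Agents in the second group report special valuations, and their objects are determined by \textsl{pairwise efficiency}. In the unit-demand model these valuations are close to competitive prices, and they play the role of the common ranking of \citet{demeulemeester2025}.\medskip

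Changing reports one agent at a time is a standard technique; see, e.g., \citet{ma1994} and \citet{ashlagi2012}. We recover payments by the envelope argument of \citet{holmstrom1979}. In related work, \citet{ashlagi2012} and \citet{kazumura2026} replace efficiency by equity axioms. The characterization of \citet{roberts1979} needs unrestricted valuations over social outcomes. Its extension to auctions by \citet{lavi2003} assumes in general an independence condition that we do not impose.\medskip

Section~\ref{sec:model} introduces the model. Section~\ref{sec:results} contains the four theorems, and Section~\ref{sec:previous} applies them to known characterizations. Section~\ref{sec:conclusion} gives the example on ties and lists open questions.

\section{The model, rules, and properties}\label{sec:model}

Let $N=\{1,\ldots,n\}$, $n\geq 2$, be the set of \emph{agents} and $O$ a finite set of \emph{objects}. Object $o$ has a positive integer \emph{capacity} $q_o$, and $\sum_{o}q_o\geq n$. One of the objects may be a null object $\varnothing$. A \emph{matching} $\mu:N\to O$ assigns each object $o$ to at most $q_o$ agents. Object $o$ has \emph{remaining capacity} at $\mu$ if it is assigned to fewer than $q_o$ agents. The market is \emph{square} if $|O|=n$ and all capacities equal one. An \emph{allocation} $(\mu,t)$ consists of a matching and payments $t\in\Real^N$.\medskip

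For now, preferences are quasi-linear. Agent $i$ has a \emph{valuation} $v_i\in\Real^O$, and her utility is $v_i(\mu_i)-t_i$. A \emph{profile} is a list $v=(v_i)_{i\in N}$. The \emph{total value} of $\mu$ is $\sum_i v_i(\mu_i)$. We write $\one_o\in\Real^O$ for the indicator vector of $o$.\medskip

A \emph{lottery rule} assigns to each profile $v$ a probability distribution $\varphi(v)$ over matchings and expected payments $\tau(v)\in\Real^N$. It is a \emph{deterministic rule} if each $\varphi(v)$ is concentrated on one matching. A lottery rule satisfies a property of matchings \emph{ex post} at $v$ if every matching in the support of $\varphi(v)$ has that property.

\begin{definition}[\textbf{Pareto efficiency}]\ \\
An allocation $(\mu,t)$ is \emph{Pareto efficient} if no allocation with total payment at least $\sum_i t_i$ makes every agent weakly better off and some agent strictly better off.
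\end{definition}

\begin{definition}[\textbf{Non-wastefulness}]\ \\
An allocation $(\mu,t)$ is \emph{non-wasteful} if there is no agent $i$ and no object $o$ with remaining capacity such that $i$ strictly prefers $(o,t_i)$ to $(\mu_i,t_i)$.
\end{definition}

\begin{definition}[\textbf{Pairwise efficiency}]\ \\
An allocation $(\mu,t)$ is \emph{pairwise efficient} if no two agents can both become strictly better off by exchanging their objects and redividing their total payment.
\end{definition}

\textsl{Pareto efficiency} implies the other two properties. With quasi-linear preferences, all three depend only on the matching. In particular, $\mu$ is \textsl{Pareto efficient}, or simply \emph{efficient}, if and only if it maximizes total value. For $\varepsilon\geq0$, call $\mu$ \emph{$\varepsilon$-pairwise efficient} if
\[
v_i(\mu_j)+v_j(\mu_i)-v_i(\mu_i)-v_j(\mu_j)\leq\varepsilon\qquad\text{for all }i,j\in N.
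\]
\textsl{Pairwise efficiency} is the case $\varepsilon=0$. A profile is \emph{regular} if it has exactly one efficient matching. The other profiles lie in finitely many hyperplanes.

\begin{definition}[\textbf{Strategy-proofness}]\ \\
A rule is \emph{strategy-proof} if, whatever the others report, no agent strictly prefers the outcome of a misreport to the outcome of her true report. Lotteries are evaluated by expected utility.
\end{definition}

We use the following familiar consequence of \textsl{strategy-proofness}.

\begin{lemma}\label{lem:mon}
Consider a \textsl{strategy-proof} lottery rule, and fix the reports of all agents but $i$. Suppose that $i$ receives $o$ with certainty when she reports $w_i$, and let $X$ be her random object when she reports $v_i$. Then
\[
\E\big[(v_i-w_i)(X)\big]\geq (v_i-w_i)(o).
\]
In particular, if $o$ is the unique maximizer of $v_i-w_i$, then $X=o$ with certainty.
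\end{lemma}

\begin{proof}[\textbf{Proof}]
Add the incentive constraint of $v_i$ against $w_i$ to that of $w_i$ against $v_i$. The payments cancel.
\end{proof}

A vector $p\in\Real^O_+$ \emph{supports} a matching $\nu$ at $v$ if each $\nu_i$ maximizes $v_i-p$, and $p(o)=0$ for each object $o$ with remaining capacity at $\nu$. By linear programming duality, a matching is efficient if and only if some vector supports it \citep{koopmans1957,shapley1971}. We call the supporting vectors \emph{competitive prices}.

\section{Main results}\label{sec:results}

\begin{theorem}[\textbf{Equivalence of \textsl{ex-post pairwise} and \textsl{ex-post Pareto efficiency}}]\label{th:main}
Consider a \textsl{strategy-proof} lottery rule on $(\Real^O)^N$.
\begin{itemize}
\item[\textbf{\emph{(a)}}] The rule is \textsl{ex-post pairwise efficient} and \textsl{ex-post non-wasteful} at all regular profiles if and only if it is \textsl{ex-post Pareto efficient} at all regular profiles.
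\item[\textbf{\emph{(b)}}] In a square market, the rule is \textsl{ex-post pairwise efficient} at all profiles if and only if it is \textsl{ex-post Pareto efficient} at all profiles.
\end{itemize}
\end{theorem}

In both cases only the ``only if'' direction needs a proof.

\begin{proof}[\textbf{Proof of Theorem~\ref{th:main}, Case~(a)}]
Let $\nu$ be the unique efficient matching at $v$. For small $\gamma>0$, it remains efficient at the profile $(v_i-2\gamma\one_{\nu_i})_{i\in N}$. Let $p$ support it there, and set
\[
w_i=p+\gamma\one_{\nu_i}\qquad(i\in N).
\]
Then $\nu_i$ is the unique maximizer of each of $v_i-p$, $w_i-p$, and $v_i-w_i$. Hence, for each $S\subseteq N$, the profile $(v_S,w_{-S})$ is regular, with efficient matching $\nu$.

We show by induction on $|S|$ that the rule selects $\nu$ with certainty at $(v_S,w_{-S})$. The case $S=N$ is the theorem. Let $\mu$ be in the support at $(v_S,w_{-S})$. For each $i\in S$, the induction hypothesis for $S\setminus\{i\}$ and Lemma~\ref{lem:mon} give $\mu_i=\nu_i$.

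Call agent $j$ \emph{displaced} if $\mu_j\neq\nu_j$. Displaced agents are outside $S$, so they report $w$. Suppose that some agent is displaced, and choose a displaced agent $j$ with the largest $p(\nu_j)$.

If $\nu_j$ has no remaining capacity at $\mu$, then some displaced agent $k$ has $\mu_k=\nu_j$. We have
\[
w_j(\nu_j)-w_j(\mu_j)=p(\nu_j)-p(\mu_j)+\gamma,\qquad
w_k(\mu_j)-w_k(\nu_j)\geq p(\mu_j)-p(\nu_j).
\]
A swap between $j$ and $k$ thus gains at least $\gamma$, contrary to \textsl{pairwise efficiency}.

If $\nu_j$ has remaining capacity at $\mu$, then \textsl{non-wastefulness} gives $p(\mu_j)\geq p(\nu_j)+\gamma>0$. Object $\mu_j$ therefore has no remaining capacity at $\nu$. Since $j$ holds a copy of it at $\mu$ but not at $\nu$, some displaced agent $k$ has $\nu_k=\mu_j$. Then $p(\nu_k)>p(\nu_j)$, contrary to the choice of $j$. Hence $\mu=\nu$.
\end{proof}

This argument breaks down at ties, because an agent who reports her true valuation may be indifferent between her own object and someone else's. In square markets we can keep her away from that object by letting later auxiliary valuations place a premium on earlier objects.\medskip

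Fix a profile $v$ in a square market, an efficient matching $\nu$, and prices $p$ that support it. Consider a \emph{list} $j_1,\ldots,j_s$ of distinct agents, $0\leq s\leq n$, together with nonnegative \emph{margins} $\eta_a$ and \emph{premia} $\beta_a$. The \emph{listed objects} are $\nu_{j_1},\ldots,\nu_{j_s}$. At the \emph{profile of the list}, each unlisted agent $i$ reports $v_i$, and listed agent $j_a$ reports
\[
w_{j_a}=p+\eta_a\one_{\nu_{j_a}}+\sum_{b<a}\beta_b\one_{\nu_{j_b}}.
\]
Appending an agent to the list changes only her own report. Let $\beta(o)=\beta_b$ if $o=\nu_{j_b}$ for some $b\leq s$, and let $\beta(o)=0$ otherwise.

\begin{lemma}\label{lem:list}
Consider the profile of a list of length $s$.
\begin{itemize}
\item[\emph{(i)}] Suppose that $\eta_a-\beta_a>\varepsilon$ for all $a<s$. If an $\varepsilon$-pairwise efficient matching $\mu$ gives all listed objects to listed agents, then $\mu_j=\nu_j$ for each listed agent $j$.
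\item[\emph{(ii)}] Suppose that a \textsl{strategy-proof} rule gives the unlisted agent $i$ object $\nu_i$ with certainty when she is appended with margin $\eta_{s+1}$. Then her random object $X$ at the profile of the list satisfies
\begin{equation}\label{eq:list}
\E\big[(v_i-p)(X)-\beta(X)\big]\geq (v_i-p)(\nu_i)-\eta_{s+1}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof}]
(i) Otherwise, let $a$ be the smallest index with $\mu_{j_a}\neq\nu_{j_a}$. Agent $j_a$ holds $\nu_{j_c}$ for some $c>a$, and $\nu_{j_a}$ is held by $j_b$ for some $b>a$. Let these two agents swap. Net of prices, which cancel in the sum, $j_a$ gains $\eta_a$ and $j_b$ loses at most $\beta_a$. The swap gains more than $\varepsilon$, a contradiction.

(ii) The appended agent reports $w_i=p+\eta_{s+1}\one_{\nu_i}+\beta$. Apply Lemma~\ref{lem:mon} and use $v_i-w_i\leq v_i-p-\beta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:main}, Case~(b)}]
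Take $\beta_a=\eta_a/2$. We claim that, for every list and all positive margins, the following holds with certainty at the profile of the list: each listed agent $j$ receives $\nu_j$, and each unlisted agent $i$ receives a maximizer of $v_i-p$.

We use downward induction on $s$. Let $i$ be unlisted. By the induction hypothesis, \eqref{eq:list} holds for every $\eta_{s+1}>0$. Its left-hand side does not depend on $\eta_{s+1}$, and $\nu_i$ maximizes $v_i-p$. Hence, with certainty, $X$ maximizes $v_i-p$ and $\beta(X)=0$. No unlisted agent therefore receives a listed object; for $s=n$ this is vacuous. Lemma~\ref{lem:list}(i) with $\varepsilon=0$ completes the induction step.

For the empty list, the claim says that every matching $\mu$ in the support of $\varphi(v)$ gives each agent a maximizer of $v_i-p$. Since $\mu$ assigns all objects, $p$ supports $\mu$, and $\mu$ is efficient.
\end{proof}

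If bilateral trade has a cost, only $\varepsilon$-\textsl{pairwise efficiency} is plausible. For a single matching, this property puts no bound on the loss of total value, as scaling the example in the introduction shows. For \textsl{strategy-proof} rules it does.

\begin{theorem}[\textbf{A sharp bound with costly trade}]\label{th:robust}
Consider a square market and a \textsl{strategy-proof} deterministic rule on $(\Real^O)^N$ that always selects an $\varepsilon$-pairwise efficient matching. Let $\mu$ be its matching at $v$. For every competitive price vector $p$ at $v$ and every agent $i$,
\[
v_i(\mu_i)-p(\mu_i)\geq\max_{o\in O}\big(v_i(o)-p(o)\big)-(n-1)\varepsilon .
\]
In particular, the loss of total value is at most $n(n-1)\varepsilon$. For $\varepsilon>0$, the factor $n-1$ in the displayed bound cannot be reduced.
\end{theorem}

\begin{proof}[\textbf{Proof}]
Let $p$ support $\nu$. Fix $\delta>0$, and set
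\[
\eta_a=(n-a)(\varepsilon+2\delta)\quad(a\leq n),\qquad \beta_a=\eta_{a+1}+\delta\quad(a<n).
\]
Then $\eta_a-\beta_a=\varepsilon+\delta$. We show by downward induction on $s$ that each listed agent $j$ receives $\nu_j$ at the profile of every list of length $s$.

If $i$ is unlisted, the induction hypothesis gives \eqref{eq:list} for her nonrandom object $X$. Hence $\beta(X)\leq\eta_{s+1}$. Every listed object has premium at least $\eta_{s+1}+\delta$, so $X$ is not listed. Lemma~\ref{lem:list}(i) completes the induction step.

For $s=0$, inequality \eqref{eq:list} reads
\[
(v_i-p)(\mu_i)\geq(v_i-p)(\nu_i)-(n-1)(\varepsilon+2\delta).
\]
Letting $\delta\to0$ proves the bound. Summing over agents bounds the loss of total value, because the prices cancel.

For sharpness, let $O=\{o_1,\ldots,o_n\}$ and $\mu^0_i=o_i$. Let $d(\mu)$ be the least number of swaps that transform $\mu^0$ into $\mu$. Consider a rule that maximizes $\sum_i v_i(\mu_i)-\varepsilon d(\mu)$ and charges agent $i$ the amount $\varepsilon d(\mu)-\sum_{j\neq i}v_j(\mu_j)$. Each agent's utility equals the objective, so the rule is \textsl{strategy-proof}. A swap changes $d$ by one, so the rule is $\varepsilon$-\textsl{pairwise efficient}.

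Fix $0<\delta<(n-1)\varepsilon$. With indices modulo $n$, let $v_i(o_i)=v_i(o_{i+1})=0$, except that $v_1(o_2)=(n-1)\varepsilon-\delta$. Let all other values be very negative. Only $\mu^0$ and the rotation $i\mapsto o_{i+1}$ avoid the negative values. The rotation has $d=n-1$, so the rule selects $\mu^0$. The prices $p=0$ support the rotation, and agent $1$ falls short of her best object by $(n-1)\varepsilon-\delta$.
\end{proof}

We next drop quasi-linearity and turn to the model of \citet{morimoto2015}. There are $m<n$ real objects, each with capacity one, and a null object $\varnothing$ with capacity $n$. An agent who receives $\varnothing$ is a \emph{loser}.

A preference relation $R_i$ on $O\times\Real$ is \emph{classical} if it is complete, transitive, and continuous, if paying less is strictly better, and if for all $(o,t)$ and $o'$ some payment $t'$ makes $(o',t')$ indifferent to $(o,t)$. Objects are \emph{desirable} if $(o,t)$ is strictly preferred to $(\varnothing,t)$ for all real $o$ and all $t$. They are \emph{weakly desirable} if this holds with weak preference. A deterministic rule is \emph{individually rational} if each agent finds her bundle at least as good as $(\varnothing,0)$. It satisfies \emph{no subsidy for losers} if losers' payments are nonnegative.\medskip

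An agent \emph{demands} $o$ at prices $p$ if $(o,p(o))$ is a best bundle in $\{(o',p(o')):o'\in O\}$. A \emph{Walrasian equilibrium} $(\nu,p)$ has $p\geq0$ and $p(\varnothing)=0$, gives each agent an object that she demands, and has price zero for unassigned real objects. There is a componentwise smallest equilibrium price vector \citep{demange1985}. A \emph{minimum price Walrasian allocation} is an equilibrium matching at these prices, with each agent paying the price of her object. Such an allocation is \textsl{Pareto efficient}.\medskip

To express that ties are exceptional, we perturb preferences. Let $\Theta=(0,\infty)^m$. For a classical preference $B_i$ with weakly desirable objects and for $\theta_i\in\Theta$, define $B_i^{\theta_i}$ by
\[
(o,t)\mathrel{B_i^{\theta_i}}(o',t')\iff (o,t-\theta_i(o))\mathrel{B_i}(o',t'-\theta_i(o')),
\qquad\text{where }\theta_i(\varnothing)=0.
\]
Thus $\theta_i(o)$ is a rebate on object $o$. The preference $B_i^{\theta_i}$ is classical, with desirable objects. Let $Z$ be the preference that cares only about payments. Then $Z^{\theta_i}$ is the quasi-linear preference with valuation $\theta_i$.

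\begin{theorem}[\textbf{Income effects}]\label{th:income}
Let $\mathcal B$ be any set of classical preferences with weakly desirable objects such that $Z\in\mathcal B$. Let $f$ be a deterministic rule on a domain that contains $B_i^{\theta_i}$ for all $B_i\in\mathcal B$ and $\theta_i\in\Theta$. Suppose that $f$ satisfies \textsl{strategy-proofness}, \textsl{pairwise efficiency}, \textsl{non-wastefulness}, \textsl{individual rationality}, and \textsl{no subsidy for losers}.

Then, for every $B\in\mathcal B^N$ and Lebesgue-almost every $\theta\in\Theta^N$, the minimum price Walrasian allocation at $B^\theta=(B_i^{\theta_i})_{i\in N}$ is unique and equals $f(B^\theta)$.
\end{theorem}

The proof is in Appendix~\ref{app:income}. It uses \textsl{pairwise efficiency} only for pairs of agents who both have quasi-linear preferences.\medskip

Finally, we let agents consume several objects. Let $M$ be a finite set of distinct objects. A valuation is now a function $v_i:2^M\to\Real$ that is monotone under inclusion and has $v_i(\emptyset)=0$. Utility is quasi-linear. A valuation is \emph{additive} if the value of a set is the sum of the values of its elements.

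A profile, or a list of valuations for some of the agents, is \emph{strict} if distinct ways of giving those agents pairwise disjoint, possibly empty, subsets of $M$ have distinct total values. Adding almost any positive additive valuations to a profile makes it strict. Given $v_{-i}$ and $T\subseteq M$, let $W_{-i}(T)$ be the largest total value obtained by dividing $T$ among the agents other than $i$.

\begin{theorem}[\textbf{Combinatorial auctions}]\label{th:bundles}
Let each agent's domain contain all nonnegative additive valuations. Consider a \textsl{strategy-proof} deterministic rule that always allocates all objects and has the following property:
\begin{itemize}
\item[\emph{($*$)}] if $v_i$ and $v_j$ are both additive and $i$ receives $o$, then $v_i(\{o\})\geq v_j(\{o\})$.
\end{itemize}
Then, at every strict profile, the rule selects the division $(A_i)_{i\in N}$ of $M$ that maximizes total value. Moreover, at these profiles agent $i$ pays $h_i(v_{-i})-W_{-i}(M\setminus A_i)$ for some function $h_i$.
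\end{theorem}

The proof is in Appendix~\ref{app:bundles}. Property ($*$) is much weaker than requiring that no two agents can gain by trading objects. It concerns one object at a time, and it says nothing about agents with complements or substitutes.

\section{Strengthening previous characterization results}\label{sec:previous}

\subsection{Characterizing Groves rules}

\citet{green1977} and \citet{holmstrom1979} characterize Groves rules by \textsl{strategy-proofness} and efficiency. In square markets, Theorem~\ref{th:main}(b) shows that the bilateral part of efficiency is enough, even for lotteries.

\begin{corollary}[\textbf{A characterization of Groves rules}]\label{cor:groves}\ \\
In a square market, a lottery rule on $(\Real^O)^N$ is \textsl{strategy-proof} and \textsl{ex-post pairwise efficient} if and only if it is \textsl{ex-post Pareto efficient} and there are functions $h_i$ such that
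\[
\tau_i(v)=h_i(v_{-i})-\sum_{j\neq i}\E_{\mu\sim\varphi(v)}\big[v_j(\mu_j)\big].
\]
\end{corollary}

\begin{proof}[\textbf{Proof}]
Under these payments, agent $i$'s utility is the expected total value minus $h_i(v_{-i})$, which gives the ``if'' direction. Conversely, the rule is efficient by Theorem~\ref{th:main}(b). Fix $v_{-i}$. Agent $i$'s truthful utility and the maximal total value are convex functions of $v_i$, and her vector of assignment probabilities is a subgradient of both. The two functions have the same gradient almost everywhere, so they differ by a constant.
\end{proof}

\subsection{Characterizing the minimum price Walrasian rule}

\citet{morimoto2015} show that, on the classical domain with more agents than objects, only minimum price Walrasian rules satisfy \textsl{strategy-proofness}, \textsl{Pareto efficiency}, \textsl{individual rationality}, and \textsl{no subsidy for losers}. These rules satisfy all the hypotheses of Theorem~\ref{th:income}. Taking for $\mathcal B$ all classical preferences with desirable objects, together with $Z$, we obtain the following.

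\begin{corollary}[\textbf{Characterizing the minimum price Walrasian rule up to ties}]\ \\
On the domain of classical preferences with desirable objects, \textsl{strategy-proofness}, \textsl{pairwise efficiency}, \textsl{non-wastefulness}, \textsl{individual rationality}, and \textsl{no subsidy for losers} are compatible. For every profile $R$, each deterministic rule with these properties selects the minimum price Walrasian allocation at $R^\theta$ for almost every $\theta$.
\end{corollary}

\subsection{Characterizing the Vickrey auction}

\begin{corollary}[\textbf{Characterizing the Vickrey auction up to ties}]\label{cor:vickrey}\ \\
Suppose that the rule in Theorem~\ref{th:bundles} also gives each agent nonnegative utility and charges nonnegative payments. Then it coincides with the Vickrey auction at every strict profile: it maximizes total value, and agent $i$ pays $W_{-i}(M)-W_{-i}(M\setminus A_i)$.
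\end{corollary}

\begin{proof}[\textbf{Proof}]
Fix a strict $v_{-i}$. By Appendix~\ref{app:bundles}, some additive report gives agent $i$ the empty set at the price $h_i(v_{-i})-W_{-i}(M)$. The two additional conditions force this price to be zero.
\end{proof}

Theorem~\ref{th:bundles} applies, for instance, to the domains of submodular, subadditive, and all monotone valuations. On these domains, consider any procedure that allocates all objects and stops only when no transfer of a single object raises total value. No payments can make it \textsl{strategy-proof} unless it finds the global optimum at every strict profile.

\section{Conclusion and open questions}\label{sec:conclusion}

With money, individual incentive constraints turn the absence of bilateral gains from trade into full efficiency. Outside square markets, our results exclude ties. The following example shows that this is necessary in Theorems~\ref{th:main}(a) and~\ref{th:income}.\medskip

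There are eight agents, six real objects grouped into three pairs, and a null object. Preferences are quasi-linear, normalized so that $v_i(\varnothing)=0$, and all real objects are always assigned. Let $W_k(o)$ be the largest total value of the other agents when $k$ receives $o$. The Vickrey rule offers agent $k$ each object $o$ at the price $W_k(\varnothing)-W_k(o)$. Any object that she receives in \emph{some} efficient matching is optimal for her at these prices.

We modify the Vickrey rule for one list $v_{-1}$. In this list, four \emph{generalists} value every real object at $3$. Three \emph{specialists}, one for each pair, value the objects in their own pair at $2$ and the other real objects at $1/2$. Agent $1$'s Vickrey price for every real object is then $16-14=2$. We lower it to $1$.

Let $x$ be agent $1$'s largest value for a real object. If $x\leq1$, choose an efficient matching; she is a loser. If $x>1$, give her a best object, give the other object in that pair to its specialist, and give the remaining four objects to the generalists. In both cases, every other agent receives an object that she receives in some efficient matching, and we charge her its Vickrey price.

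Each agent thus obtains a best item from a menu that does not depend on her report, so the rule is \textsl{strategy-proof}. It is \textsl{individually rational} and \textsl{non-wasteful}, and losers pay nothing. It is also \textsl{pairwise efficient}. Indeed, when $x>1$, the two losers value the objects of agent $1$ and of the winning specialist at only $1/2$, and they value every other object less than the generalists do. No swap between two winners raises either winner's value. Nevertheless, for $1<x<2$ the total value is $x+14$, whereas the optimum is $16$.\medskip

A first \textbf{open question} concerns the total loss in Theorem~\ref{th:robust}. The bound for each agent is sharp, but for total value we only know that the worst case lies between $(n-1)\varepsilon$ and $n(n-1)\varepsilon$. We also do not know the corresponding bounds for lottery rules.

A second \textbf{open question} is whether \textsl{strategy-proofness} and \textsl{pairwise efficiency} imply \textsl{Pareto efficiency} at almost every profile under income effects when the two conditions on payments in Theorem~\ref{th:income} are dropped. Our proof uses them to fix the level of payments, which affects efficiency once preferences are not quasi-linear.

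\appendix
\makeatletter
\renewcommand{\@seccntformat}[1]{Appendix~\csname the#1\endcsname:\quad}
\makeatother

\section{Proof of Theorem~\ref{th:income}}\label{app:income}

All preferences in this appendix are classical, with desirable objects. Since $n>m$, every matching has a loser. Hence, in every Walrasian equilibrium, all real objects have positive prices and are assigned. Likewise, every \textsl{non-wasteful} allocation assigns all real objects. We use two published results.
\begin{itemize}
\item[(F1)] Minimum equilibrium prices exist, and every rule that always selects a minimum price Walrasian allocation is \textsl{strategy-proof} \citep{demange1985}.
\item[(F2)] At the minimum equilibrium prices, for each nonempty set $L$ of real objects with positive prices, more than $|L|$ agents demand some object in $L$ \citep[][Theorem~1]{morimoto2015}.
\end{itemize}
Fix a rule $g$ as in (F1). We call the matching of a minimum price Walrasian allocation a \emph{minimum price matching}. The \emph{tie graph} of an equilibrium $(\nu,p)$ has vertex set $O$. It has an arc $o\to o'$ if $o\neq o'$ and some agent $i$ with $\nu_i=o$ demands $o'$.

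\begin{lemma}\label{lem:ties}
An equilibrium has minimum prices if and only if every real object is reachable from $\varnothing$ in its tie graph.
\end{lemma}

\begin{proof}[\textbf{Proof}]
If the set $L$ of unreachable objects is nonempty, then only its $|L|$ holders demand objects in $L$. By (F2), the prices are not minimal.

Conversely, suppose that all objects are reachable at $(\nu,p)$. Let $p^*\leq p$ be the minimum prices, and suppose that $L=\{o:p^*(o)<p(o)\}$ is nonempty. An agent who demands an object in $L$ at $p$ demands only objects in $L$ at $p^*$. The $|L|$ holders are such agents, and an arc entering $L$ provides one more. They cannot all be served at $p^*$, a contradiction.
\end{proof}

Fix $R_{-i}$. Under a \textsl{strategy-proof} deterministic rule, all reports that give agent $i$ the same object lead to the same payment. We call the resulting list of objects and prices her \emph{menu}. She always receives a best bundle from it. Let $\pi$ and $\pi^*$ be her menus under $f$ and $g$.

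\begin{lemma}\label{lem:menus}
Under $g$, agent $i$ obtains each object, including $\varnothing$, on a nonempty open set of quasi-linear reports in $\Theta$. If $f$ and $g$ give her the same object for almost every such report, then $\pi=\pi^*$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
For $j\neq i$ and real $o$, let $V_j(o)>0$ be the payment for $o$ that agent $j$ finds indifferent to $(\varnothing,0)$. Let $\underline V$ and $\overline V$ be the smallest and largest of these numbers.

Suppose that $v_i(o)>\overline V+1$ and that $i$'s other values are below $1$. If another agent received $o$, its price would be at most $\overline V$, and $i$ would strictly prefer $o$ to her own bundle. So $i$ receives $o$. Suppose instead that all her values are below $\underline V$. If she received a real object, its price would be below $\underline V$, and some loser would strictly prefer it to $(\varnothing,0)$. So she receives $\varnothing$.

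Under the hypothesis of the second statement, both menus therefore contain all objects. \textsl{Individual rationality} and \textsl{no subsidy for losers} give $\pi(\varnothing)=0=\pi^*(\varnothing)$. The convex functions $\max_o(v_i-\pi)(o)$ and $\max_o(v_i-\pi^*)(o)$ on $\Theta$ have the same gradient almost everywhere, so they differ by a constant. Both vanish at reports where both rules give $\varnothing$, so they are equal. Evaluating them at a report where both rules give $o$ yields $\pi(o)=\pi^*(o)$.
\end{proof}

For a fixed $B\in\mathcal B^N$, let $G_\nu$ be the set of $\theta\in\Theta^N$ for which $\nu$ is the only minimum price matching at $B^\theta$.

\begin{lemma}\label{lem:generic}
Each $G_\nu$ is open, and their union has a null complement in $\Theta^N$. At $\theta\in G_\nu$, each agent has a unique best bundle on her menu under $g$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
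Let $C_\nu$ be the set of $\theta$ for which $\nu$ is a minimum price matching. Suppose that $\theta^k\in C_\nu$ converge to $\theta\in\Theta^N$. The corresponding prices are bounded by the winners' willingness to pay. Passing to a subsequence, we may assume that they converge to some $p$ and that the tie graph is constant. By continuity, $(\nu,p)$ is an equilibrium at $B^\theta$, and its tie graph contains these arcs. By Lemma~\ref{lem:ties}, $\theta\in C_\nu$. Thus each $C_\nu$ is closed in $\Theta^N$. These finitely many sets cover $\Theta^N$, so each $G_\nu$ is open.

Let $E_i$ be the closed set of $\theta$ at which two minimum price matchings give $i$ different objects. Changing $g$ at one profile to another minimum price Walrasian allocation preserves \textsl{strategy-proofness}, by (F1). It also preserves $i$'s menu, because she obtains each object at many other reports. Hence, at $\theta\in E_i$, she is indifferent between two bundles on a menu that depends only on $\theta_{-i}$. For fixed $\theta_{-i}$, this confines $\theta_i$ to a null set: for any two objects, one is real, and indifference holds for at most one value of its rebate, given the other rebates. By Fubini's theorem, $E_i$ is null.

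Finally, suppose that $i$ had a second best bundle at some $\theta\in G_\nu$. An arbitrarily small change of $\theta_i$ would make her strictly prefer it to the menu's bundle containing $\nu_i$. This contradicts the openness of $G_\nu$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:income}}]
Let $D=\{i:B_i\neq Z\}$ and $Q=N\setminus D$. For $j\in Q$, the vector $\theta_j$ is her quasi-linear valuation. We prove by induction on $|D|$ that $f(B^\theta)=g(B^\theta)$ for almost every $\theta$. Uniqueness follows from Lemma~\ref{lem:generic}.\medskip

\noindent\textbf{Step~1. The agents in $D$.} This step is vacuous if $D=\emptyset$. For $i\in D$, apply the induction hypothesis with $B_i$ replaced by $Z$. By Fubini's theorem and Lemma~\ref{lem:menus}, her menus under $f$ and $g$ coincide for almost every $\theta_{-i}$. By Lemma~\ref{lem:generic}, there is therefore a set $G\subseteq\Theta^N$ with null complement on which the minimum price matching is unique and every agent in $D$ receives the same bundle under $f$ and $g$.

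If $Q=\emptyset$, we are done. Otherwise, for $w\in\Theta^Q$ and $S\subseteq Q$, call $(\theta_D,\theta_S,w_{Q\setminus S})$ a \emph{mixed profile}. By Fubini's theorem, almost every $\theta$ has the following property: for almost every $w$, all mixed profiles belong to $G$. Fix such a $\theta$. Let $\nu$ be its unique minimum price matching and $p$ the minimum prices.\medskip

\noindent\textbf{Step~2. Auxiliary valuations.} We show that there is a nonempty open set of $w\in\Theta^Q$ with the following properties.
\begin{itemize}
\item[(i)] At every mixed profile, $\nu$ is the unique minimum price matching.
\item[(ii)] For each $j\in Q$, the object $\nu_j$ is the unique maximizer of $\theta_j-w_j$ on $O$.
\item[(iii)] If a matching $\mu\neq\nu$ assigns all real objects and agrees with $\nu$ on $D$, then two agents with different objects at $\mu$ and $\nu$ gain from a swap at $\mu$ according to $w$.
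\end{itemize}
The tie graph of $(\nu,p)$ is acyclic, since moving agents along a cycle would give another minimum price matching. By Lemma~\ref{lem:ties}, we can therefore order the objects as $o_0=\varnothing,o_1,\ldots,o_m$ so that every arc increases the index. For $j\in Q$ with $\nu_j=o_a$, and a small $\eta>0$, define
\[
\overline w_j(o_b)=\begin{cases}p(o_b)+a\eta&\text{if }b\geq a,\\ p(o_b)&\text{if }b<a.\end{cases}
\]
This valuation is zero at $\varnothing$ and positive at real objects. At prices $p$ it demands exactly the objects $o_b$ with $b\geq a$. These include all objects demanded by $\theta_j$.

Consider a mixed profile formed with $\overline w$. The pair $(\nu,p)$ is still an equilibrium, and its tie graph has lost no arc. Hence $p$ is still minimal. Every agent demands only objects whose index is at least that of her object at $\nu$. All equilibrium matchings assign all real objects, so they have the same sum of indices. Thus $\nu$ is the only one. By Lemma~\ref{lem:generic}, (i) holds in a neighborhood of $\overline w$.

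For (iii), let $a$ be the largest index such that some agent $j$ has $\nu_j=o_a\neq\mu_j$. Then $a\geq1$, because no loser at $\nu$ can receive a real object if all winners keep theirs. The objects with index above $a$ remain with their holders at $\nu$, so $\mu_j=o_c$ for some $c<a$. The agent $k$ with $\mu_k=o_a$ has $\nu_k=o_b$ for some $b<a$. Both agents are in $Q$. Net of prices, a swap gives $j$ a gain of $a\eta$ and $k$ a loss of at most $b\eta$. Thus (iii) holds at $\overline w$. It consists of finitely many strict inequalities, so it holds in a neighborhood.

For (ii), let $\nu_j=o_a$. The object $o_a$ maximizes $\theta_j-p$, and it is strictly better than each $o_b$ with $b<a$. For small $\eta$, it therefore maximizes $\theta_j-\overline w_j$. It becomes the unique maximizer if we lower $\overline w_j(o_a)$ slightly when $a\geq1$, or raise all values of real objects slightly when $a=0$. Hence the open set defined by (ii) has $\overline w$ in its closure. This completes the step.\medskip

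\noindent\textbf{Step~3. The objects of the agents in $Q$.} Choose $w$ that satisfies (i)--(iii) and for which all mixed profiles are in $G$. We show by induction on $|S|$ that $f$ selects the matching $\nu$ at $(\theta_D,\theta_S,w_{Q\setminus S})$.

Let $\mu$ be the selected matching. It agrees with $\nu$ on $D$, by (i) and Step~1. It agrees with $\nu$ on $S$, by the induction hypothesis, (ii), and Lemma~\ref{lem:mon}. It assigns all real objects, by \textsl{non-wastefulness}. If $\mu\neq\nu$, then (iii) gives two agents who gain from a swap according to $w$. Both are in $Q\setminus S$, so both report $w$. This contradicts \textsl{pairwise efficiency}. Taking $S=Q$, we conclude that $f$ and $g$ select the same matching for almost every $\theta$.\medskip

\noindent\textbf{Step~4. Their payments.} Let $j\in Q$. By Step~3, Fubini's theorem, and Lemma~\ref{lem:menus}, her menus under $f$ and $g$ coincide for almost every $\theta_{-j}$. Her payments therefore coincide for almost every $\theta$. Together with Step~1, this completes the induction.
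\end{proof}

\section{Proof of Theorem~\ref{th:bundles}}\label{app:bundles}

We identify positive additive valuations with vectors in $(0,\infty)^M$. If $v$ is strict, then so is each $v_{-i}$. If $v_{-i}$ is strict, then $(w,v_{-i})$ is strict for every additive $w$ outside finitely many hyperplanes. As in Appendix~\ref{app:income}, for fixed $v_{-i}$ agent $i$ chooses a best set from a menu with prices $\pi(S)$.

\begin{lemma}\label{lem:bundlemenu}
Let $v_{-i}$ be strict, and suppose that the rule maximizes total value at $(w,v_{-i})$ for almost every $w\in(0,\infty)^M$. Then agent $i$ obtains each $S\subseteq M$ at some additive report, and $\pi(S)=h-W_{-i}(M\setminus S)$ for a constant $h$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $u(w)$ be agent $i$'s truthful utility, and let
\[
u^*(w)=\max_{S\subseteq M}\big(w(S)+W_{-i}(M\setminus S)\big).
\]
Both functions are convex. Almost everywhere, both have as their gradient the indicator vector of the set that $i$ receives. Hence $u^*-u$ is a constant $h$.

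Fix $S$. Monotonicity and strictness give $W_{-i}(M\setminus S)>W_{-i}(M\setminus T)$ whenever $T\supsetneq S$. So $S$ is the unique maximizer in $u^*(w)$ when $w$ is large enough on $S$ and small enough outside $S$. These reports form a nonempty open set. At almost all of them, $i$ receives $S$ and
\[
w(S)-\pi(S)=w(S)+W_{-i}(M\setminus S)-h.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:bundles}}]
We use induction on the number of agents whose valuations are not additive. Let $v$ be strict, and let $(A_i)_{i\in N}$ be the unique division of $M$ that maximizes total value.

Suppose that $v_i$ is not additive. For almost every additive $w$, the profile $(w,v_{-i})$ is strict and has fewer non-additive valuations. By the induction hypothesis, Lemma~\ref{lem:bundlemenu} applies. Agent $i$ therefore receives a set $S$ that maximizes $v_i(S)+W_{-i}(M\setminus S)$. This set is $A_i$.

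All remaining objects go to agents with additive valuations. By ($*$), each goes to the additive agent who values it most, and this agent is unique by strictness. The division $(A_i)_{i\in N}$ assigns these objects in the same way, because it maximizes total value. This completes the induction, including the base case in which all valuations are additive.

The hypothesis of Lemma~\ref{lem:bundlemenu} now holds for every agent $i$ and every strict $v_{-i}$, which gives the payments.
\end{proof}

\end{document}
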